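\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof:\/}}{\hfill $\Box$\vskip 0.1in}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{Tight logarithmic bounds for the LP of the weighted Frank--Jord\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A directed edge covers a biset $(X,X^+)$, where $X \subseteq X^+ \subseteq V$, if it goes from $X$ to $V \setminus X^+$.
We consider the weighted Frank--Jord\'an problem: given a directed graph on $n$ nodes with edge-costs and a crossing
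supermodular biset-function $f$, find a cheapest edge-set that covers every biset as many times as $f$ requires.
The best known ratio was $O(\log n \cdot \log k)$, where $k$ is the maximum of $f$.
Constant ratios were found recently for the best studied special case, {\sf $k$-Connected Subgraph}.
We prove that: \\
(i) the problem admits ratio $1+2\ln n$ with respect to its standard LP-relaxation; \\
(ii) this relaxation has integrality gap $\Omega(\log n)$, even for $0,1$-valued $f$; \\
(iii) there is no constant ratio unless ${\rm NP} \subseteq {\rm BPP}$, and no ratio $\log^{1-\epsilon} n$
unless NP has randomized quasi-polynomial time algorithms. \\
Thus the integrality gap is $\Theta(\log n)$.
The lower bounds hold already for the {\sf $k$-$(S,T)$-Connectivity} problem of Cheriyan and Laekhanukit, and for
{\sf Subset $k$-Connectivity} when all edges of positive cost join terminals.
For these two problems we obtain ratios $O(\log n)$ and $O(\log k)$, in place of
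$O(\log n \cdot \log k)$ and $O(\log^2 k)$ from \cite{CL,N-cross}.
\end{abstract}

\section{Introduction} \label{s:intro}

A {\em biset} on $V$ is a pair $\hat{X}=(X,X^+)$ with $X \subseteq X^+ \subseteq V$.
It has {\em inner part} $X$, {\em boundary} $\Gamma(\hat{X})=X^+ \setminus X$ and {\em co-set} $X^*=V \setminus X^+$,
and it is {\em proper} if $X,X^* \neq \emptyset$.
Intersection, union and inclusion of bisets are componentwise.
Bisets $\hat{X},\hat{Y}$ {\em cross} if $X \cap Y \neq \emptyset$ and $X^* \cap Y^* \neq \emptyset$.
A non-negative integer function $f$ on the proper bisets is {\em crossing supermodular} if
\begin{equation} \label{e:super}
f(\hat{X})+f(\hat{Y}) \leq f(\hat{X} \cap \hat{Y})+f(\hat{X} \cup \hat{Y})
\end{equation}
whenever $\hat{X},\hat{Y}$ cross and $f(\hat{X}),f(\hat{Y})>0$.
An edge from $X$ to $X^*$ is said to {\em cover} $\hat{X}$.
We write $\delta_F(\hat{X})$ for the set of edges of $F$ that cover $\hat{X}$, and $d_F(\hat{X})$ for their number.
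Parallel edges are allowed, costs are non-negative, and $n=|V|$.

Frank and Jord\'an \cite{FJ} gave a min-max formula for the least number of edges needed to cover such a function
when any edge may be used. We study the weighted problem and two of its network design cases.

\vspace{0.2cm}

\noindent
{\sf Crossing Supermodular Edge-Cover} \\
{\em Instance:} A directed graph $G=(V,E)$ with edge-costs $c$, and a crossing supermodular function $f$. \\
{\em Objective:} Find a cheapest $F \subseteq E$ with $d_F(\hat{X}) \geq f(\hat{X})$ for all proper bisets $\hat{X}$.

\vspace{0.2cm}

\noindent
{\sf $k$-$(S,T)$-Connectivity} (the ``standard version'' of \cite{CL}) \\
{\em Instance:} A directed graph $G$ with edge-costs, an integer $k$, and node sets $S,T$
such that all edges of positive cost go from $S$ to $T$. \\
{\em Objective:} Find a cheapest subgraph with $k$ edge-disjoint $st$-paths for all distinct $s \in S$, $t \in T$.

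\vspace{0.2cm}

\noindent
{\sf Terminal-Edge Subset $k$-Connectivity} \\
{\em Instance:} A directed/undirected graph $G$ with edge-costs, an integer $k$, and a set $T$ of terminals
that contains both ends of every edge of positive cost. \\
{\em Objective:} Find a cheapest subgraph with $k$ internally-disjoint $st$-paths for all distinct $s,t \in T$.

\vspace{0.2cm}

All instances are assumed to be feasible. The standard LP-relaxation is
$$
\tau(f)=\min\left\{\sum_{e \in E} c_e x_e : x(\delta_E(\hat{X})) \geq f(\hat{X}) \mbox{ for all proper } \hat{X}, \ 0 \leq x_e \leq 1\right\} .
$$
We access $f$ through a separation oracle. Given non-negative rational vectors $x$ on $E$ and $w$ on $V$,
it returns a proper biset with $x(\delta_E(\hat{X}))+w(X)<f(\hat{X})$, if there is one.
In the two network design problems the oracle amounts to minimum cut computations.

Cheriyan and Vempala \cite{CV} obtained ratio $O(\sqrt{|E|})$ for {\sf Crossing Supermodular Edge-Cover} by iterative rounding.
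Extending the algorithm of Fakcharoenphol and Laekhanukit \cite{FL},
Cheriyan and Laekhanukit \cite{CL} obtained ratio $O(\log n \cdot \log k)$ for {\sf $k$-$(S,T)$-Connectivity}.
Nutov \cite{N-cross} gave ratio $O(\log n)$ for all $0,1$-valued $f$, that is, for crossing biset-families,
and pointed out that the approximability of this case was unresolved.
Covering $f$ one level at a time then gives ratio $O(\log n \cdot \log k)$, where $k=\max f$.
For {\sf Terminal-Edge Subset $k$-Connectivity} the ratio in \cite{N-cross} is $O(\log^2 k)$,
and it is $O(\log k)$ when $|T|-k=\Omega(|T|)$.

Recently, Belgi and Nutov \cite{BN1,BN2} obtained constant ratios for {\sf $k$-Connected Subgraph},
which is the case $T=V$ of the last problem. Their covering theorems assume, besides (\ref{e:super}),
an uncrossing condition for bisets with small inner parts.
This leaves two questions for the general problem: whether the factor $\log k$ is needed, and whether a constant ratio is possible.
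We know of no earlier super-constant lower bound on either the ratio or the integrality gap.
We answer both questions in the negative.

Our algorithm starts from an idea in Nutov's paper \cite{N-subs} on subset connectivity augmentation,
which builds on \cite{KN}. One finds a small transversal of the deficient bisets and covers them by stars centered in the transversal.
A star can be replaced by a solution to a rooted problem, so $p$ stars cost $p$ times the rooted ratio.
We use transversals with multiplicities, which handle all levels of $f$ together,
and show that their rooted problems can {\em share} a single fractional solution.
Call $w:V \rightarrow \mathbb{Z}_{\geq 0}$ a {\em transversal of $f$} if $w(X) \geq f(\hat{X})$ for all proper $\hat{X}$,
and let $H(p)=\sum_{j=1}^p 1/j$. Our results are as follows.

\begin{theorem} \label{t:upper}
{\sf Crossing Supermodular Edge-Cover} admits a polynomial-time algorithm that computes a solution of cost at most
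$H(n^2) \cdot \tau(f) \leq (1+2\ln n) \cdot \tau(f)$.
Given a transversal $w$ of $f$, one can also compute in time polynomial in the input size and $w(V)$
a solution of cost at most $H(w(V)) \cdot \tau(f)$.
\end{theorem}

\begin{theorem} \label{t:lower}
The following holds for each of the three problems, and for both directed and undirected graphs in the third,
even if all costs are in $\{0,1\}$ and the zero-cost edges miss each requirement by at most one.
\begin{itemize}
\item[{\em (i)}]
For infinitely many $n$ there are instances with $k \leq n^{O(1)}$ on which the standard LP-relaxation has integrality gap $\Omega(\log n)$.
\item[{\em (ii)}]
There is no constant ratio unless ${\rm NP} \subseteq {\rm BPP}$.
For fixed $0<\epsilon<1$, there is no ratio $\log^{1-\epsilon} n$ unless {\sf 3SAT} has a randomized quasi-polynomial time algorithm.
There is no ratio $o(\log n/(\log\log n)^2)$ unless {\sf 3SAT} with $N$ clauses can be decided in randomized time $2^{o(N)}$.
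\end{itemize}
\end{theorem}

\begin{corollary} \label{c:main}
The following ratios hold with respect to the standard LP-relaxation, and match its integrality gap up to a constant factor.
\begin{itemize}
\item
{\sf $k$-$(S,T)$-Connectivity} admits ratio $O(\log n)$.
\item
{\sf Terminal-Edge Subset $k$-Connectivity} admits ratio $O(\log k)$.
For directed graphs the ratio is $1+H(k)$ if $|T| \geq k$ and $H(k|T|)$ otherwise; for undirected graphs it is twice as large.
\end{itemize}
\end{corollary}

Note that by Theorem~\ref{t:lower}, the LP-based bound $O(\log n)$ of \cite{N-cross} for crossing families is tight,
and the constant ratios of \cite{BN1,BN2} are unlikely to extend to subsets of terminals.
We determine the integrality gap up to a constant. For algorithms that are not measured against the LP,
a factor $(\log\log n)^2$ remains between our upper and lower bounds.

We end this section with further related work and the sources of our other tools.
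If only bisets with empty boundary have positive requirement, then two rooted problems give ratio $2$, cf.~\cite{N-cross}.
If edges of positive cost may have non-terminal ends, then {\sf Subset $k$-Connectivity} is {\sf Label-Cover} hard \cite{KKL}.
The packing theorem behind Theorem~\ref{t:upper} is related to the extensions of Edmonds' branching theorem by
Szeg\H{o} \cite{Sz} and by B\'erczi and Frank \cite{BF}, and its proof adapts the method of Lov\'asz \cite{Lov}.
In our orientation, those theorems uncross bisets whose co-sets meet, whereas we can uncross only if the inner parts meet as well.
The integrality gap places constraints on rectangles of many aspect ratios,
as do the $\epsilon$-net lower bounds of Pach and Tardos \cite{PT}.
The hardness proof uses random sampling of {\sf Label-Cover} edges with a union bound over solutions, as in \cite{La,Ma}.

\section{Proof of Theorems \ref{t:upper} and \ref{t:lower}} \label{s:main}

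We reduce the two theorems to Theorems \ref{t:packing} and \ref{t:hyper} below, and derive Corollary~\ref{c:main} on the way.
We often use the standard inequality, checked edge by edge,
\begin{equation} \label{e:sub}
d_F(\hat{X})+d_F(\hat{Y}) \geq d_F(\hat{X} \cap \hat{Y})+d_F(\hat{X} \cup \hat{Y}) \ .
\end{equation}
It implies that the {\em residual function} $f^J=\max\{f-d_J,0\}$ of a crossing supermodular $f$ is crossing supermodular.
Also, the restriction to $E \setminus J$ of a feasible LP solution for $f$ is feasible for $f^J$.

\begin{definition}
Let $w:V \rightarrow \mathbb{Z}_{\geq 0}$. A family $\FF$ of proper bisets is {\em $w$-crossing} if
for any $\hat{X},\hat{Y} \in \FF$ that cross, $\hat{X} \cup \hat{Y} \in \FF$,
and $\hat{X} \cap \hat{Y} \in \FF$ unless $w(X \cap Y)=0$.
For $s \in V$ let $\FF_s=\{\hat{X} \in \FF: s \in X\}$.
An edge-set {\em covers} a family if every member is covered by one of its edges.
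\end{definition}

\begin{lemma} \label{l:tight}
Let $w$ be a transversal of a crossing supermodular function $f$.
Then the family $\FF=\{\hat{X}: f(\hat{X})=w(X)>0\}$ of {\em tight} bisets is $w$-crossing.
If $w(s) \geq 1$ and $I$ covers $\FF_s$, then $w-{\bf 1}_s$ is a transversal of $f^I$.
\end{lemma}
\begin{proof}
If $\hat{X},\hat{Y} \in \FF$ cross, then
$$w(X)+w(Y) \leq f(\hat{X} \cap \hat{Y})+f(\hat{X} \cup \hat{Y}) \leq w(X \cap Y)+w(X \cup Y)=w(X)+w(Y) \ .$$
So $f$ and $w$ agree on the intersection and on the union, which gives the first statement.
Decreasing $w(s)$ by one violates only the inequalities of the members of $\FF_s$, each by one unit.
This gives the second.
\end{proof}

Covering $\FF_s$ is the rooted problem that corresponds to a star with center $s$.
The next theorem, proved in Section~\ref{s:packing}, says that these problems can be solved on disjoint edge-sets.

\begin{theorem} \label{t:packing}
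Let $\FF$ be $w$-crossing, and let $A$ be a set of directed edges with $d_A(\hat{X}) \geq w(X)$ for all $\hat{X} \in \FF$.
Then there are pairwise disjoint sets $A_{s,j} \subseteq A$, for $s \in V$ and $1 \leq j \leq w(s)$, such that $A_{s,j}$ covers $\FF_s$.
\end{theorem}

Let us show that this implies Theorem~\ref{t:upper}. Given a transversal $w$, start with $J=\emptyset$
and repeat the following step while $w(V)>0$.

\vspace{0.2cm}

\noindent
{\bf Step.} Let $\FF$ be the family of tight bisets of $f^J$ and $w$.
For every $s$ with $w(s) \geq 1$ compute a minimum-cost cover $I_s \subseteq E \setminus J$ of $\FF_s$.
Choose $s$ with $c(I_s)$ minimum, add $I_s$ to $J$, and decrease $w(s)$ by one.

\vspace{0.2cm}

By Lemma~\ref{l:tight}, $w$ stays a transversal of $f^J$, so $f^J=0$ at the end.
To bound the cost of a step, let $x$ be a rational optimal LP solution for $f$, and let $M$ be a common denominator of its entries.
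Let $A$ consist of $Mx_e$ copies of each $e \in E \setminus J$.
Then $d_A(\hat{X}) \geq Mf^J(\hat{X})=Mw(X)$ for $\hat{X} \in \FF$, and $\FF$ is $(Mw)$-crossing.
Theorem~\ref{t:packing} gives $Mw(V)$ covers of total cost at most $M\tau(f)$.
Hence the step costs at most $\tau(f)/w(V)$ for the current $w$.
Summing over the steps gives $H(w(V)) \cdot \tau(f)$ for the initial $w$.

To compute $I_s$, consider the polyhedron
$P_s=\{z \geq 0: z(\delta_{E \setminus J}(\hat{X})) \geq 1 \mbox{ for all } \hat{X} \in \FF_s\}$.
The family $\FF_s$ is $(M{\bf 1}_s)$-crossing for every $M \geq 1$.
So by Theorem~\ref{t:packing}, every rational point of $P_s$ dominates a convex combination of covers of $\FF_s$,
and thus the vertices of $P_s$ are $0,1$-vectors.
A vector $z \geq 0$ lies in $P_s$ if, and only if,
$z(\delta_{E \setminus J}(\hat{X}))+d_J(\hat{X})+(w-{\bf 1}_s)(X) \geq f(\hat{X})$ for all proper $\hat{X}$.
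Therefore the oracle separates over $P_s$, and an optimal vertex can be found in polynomial time \cite{GLS}.

It remains to find a small transversal. Compute an optimal LP solution $x$.
By shifting value to cheaper parallel edges, we may assume that for every ordered pair $u,v$ at most one edge from $u$ to $v$ is fractional.
Let $J_0=\{e:x_e=1\}$, and let $w(u)$ be the number of fractional edges with tail $u$.
Then $w(X) \geq x(\delta_{E \setminus J_0}(\hat{X})) \geq f^{J_0}(\hat{X})$ and $w(V) \leq n^2$.
Running the algorithm on $f^{J_0}$ and $E \setminus J_0$, we pay in total at most
$c(J_0)+H(n^2)(\tau(f)-c(J_0)) \leq H(n^2) \cdot \tau(f)$. Theorem~\ref{t:upper} follows.

\vspace{0.2cm}

We now derive the ratios in Corollary~\ref{c:main}; their tightness is Theorem~\ref{t:lower}(i).
Let $J$ be the set of zero-cost edges and $E$ the set of the other edges.

For {\sf $k$-$(S,T)$-Connectivity}, use as the groundset the disjoint union of $S$ and $T$.
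Associate with $U \subseteq V$ the biset with inner part $U \cap S$ and co-set $T \setminus U$,
and let $d_J(U)$ be the number of edges of $J$ leaving $U$.
Let $f(\hat{X})$ be the maximum of $0$ and of $k-d_J(U)$ over the sets $U$ associated with $\hat{X}$.
The association preserves intersections and unions, so $f$ is crossing supermodular.
An edge of $E$ leaves $U$ exactly when it covers the associated biset.
Hence by Menger's Theorem the covers of $f$ are the feasible solutions.
For the oracle, give capacity $1$ to $J$ and capacities $x$ to $E$. For each pair $s,t$,
add an edge $ut$ of capacity $w(u)$ for every $u \in S$, and test whether some $st$-cut has capacity below $k$.

For directed {\sf Terminal-Edge Subset $k$-Connectivity}, define for every biset $\hat{X}$ on $T$
$$
g(\hat{X})=\max\{k-|\Gamma(\hat{U})|-d_J(\hat{U}): \hat{U} \mbox{ is a biset on } V,\ U \cap T=X,\ U^+ \cap T=X^+\} \ .
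$$
Since $|\Gamma(\cdot)|$ is modular, (\ref{e:sub}) shows that $g$ satisfies (\ref{e:super}) for all pairs.
By Menger's Theorem we need to cover $f=\max\{g,0\}$ on the proper bisets.
The oracle is as above, after the usual splitting of nodes.
The constant function $w=k$ is a transversal, which gives ratio $H(k|T|)$.

If $|T| \geq k$, we first apply the procedure of Khuller and Raghavachari \cite{KR}, as in \cite{N-subs}.
Fix $R \subseteq T$ with $|R|=k$. Let $f_R(\hat{X})=\max\{g(\hat{X})-|X \cap R|,0\}$ if $X \neq \emptyset$, and $f_R(\hat{X})=0$ otherwise.
If $X^*=\emptyset$ then $R \subseteq X \cup \Gamma(\hat{X})$, so $f_R$ vanishes on all non-proper bisets.
Moreover, $f_R$ satisfies (\ref{e:super}) for any two bisets of positive value whose inner parts meet.
Frank \cite{Fr} proved that the LP of an integer function with these two properties is integral.
So we can find a cover of $f_R$ of cost $\tau(f_R) \leq \tau(f)$.
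After it is added, ${\bf 1}_R$ is a transversal of the residual function, and we get ratio $1+H(k)$.
For undirected graphs, replacing every edge by two opposite edges loses a factor of $2$.

\vspace{0.2cm}

We turn to Theorem~\ref{t:lower}. Increasing the $(S,T)$-connectivity by one is a hitting set problem,
so we ask: {\em which hitting set instances arise from the minimum $S$--$T$ cuts of a directed graph?}
It is convenient to describe graphs by quadratic polynomials, using the classical correspondence, see \cite{PR}.

\begin{definition}
A {\em cut polynomial} is a multilinear integer polynomial $q$ of degree at most two in $0,1$-variables, each declared {\em left} or {\em right},
in which products of two variables of the same side have non-positive coefficients,
and products of variables of opposite sides have non-negative coefficients.
Its {\em norm} $\|q\|$ is one plus the sum of the absolute values of its coefficients.
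Its {\em size} is its norm plus the number of its variables.
\end{definition}

All our hypergraphs are non-empty families of non-empty sets.

\begin{definition}
Let $q$ be a cut polynomial whose variables include a left variable $a_e$ and a right variable $b_e$ for every element $e$ of a set $E$.
An assignment to the variables of $q$ is {\em proper} if $a_e=1$ for some $e$ and $b_{e'}=1$ for some $e'$.
Its {\em trace} is $\{e \in E:a_e=b_e=1\}$.
We say that $q$ {\em represents} a hypergraph $\HH$ on $E$ if $q \geq 0$ on all proper assignments,
and $\HH$ is the family of traces of the proper assignments with $q=0$.
\end{definition}

\begin{proposition} \label{p:graph}
Suppose that $q$ represents a hypergraph $\HH$ on $E$. For each of our problems one can construct, in time polynomial in the size of $q$,
an instance of the type in Theorem~\ref{t:lower} whose unit-cost edges correspond to the elements of $E$,
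and whose integral/fractional solutions correspond to the integral/fractional hitting sets of $\HH$.
\end{proposition}
\begin{proof}
Let $V$ consist of the variables of $q$ and two more nodes $\sigma,\omega$.
Identify a set $U \subseteq V$ with $\sigma \in U$, $\omega \notin U$ with the assignment
in which a left variable is $1$ if it is in $U$, and a right variable is $1$ if it is not in $U$.
In terms of the indicators $u_v$ of $v \in U$, all quadratic coefficients of $q$ are non-positive.
Using $-u_vu_{v'}=u_v(1-u_{v'})-u_v$ and $-u_v=(1-u_v)-1$, we can write $q+k$, for some integer $k=O(\|q\|)$,
as a sum of $O(\|q\|)$ terms of the forms $u_v(1-u_{v'})$, $u_v$ and $1-u_v$.
For each such term put in $J$ an edge $vv'$, $v\omega$ or $\sigma v$, respectively.
Then $d_J(U)=q+k$, and $k \geq 0$ since $q$ has a zero.

Let $S=\{a_e:e \in E\}$ and $T=\{b_e:e \in E\}$.
Add to $J$, for every $e$, $k+1$ edges from $a_e$ to $\sigma$ and $k+1$ edges from $\omega$ to $b_e$.
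These edges do not leave any set $U$ as above.
They ensure that any $U$ with $U \cap S \neq \emptyset$, $T \setminus U \neq \emptyset$ and $d_J(U) \leq k$
contains $\sigma$ and not $\omega$, and thus is a proper assignment.
So $J$ has $k$ edge-disjoint $st$-paths for all $s \in S$, $t \in T$, and the $st$-cuts of size $k$ are the proper zeros of $q$.
Give $J$ cost zero, add a unit-cost edge $a_eb_e$ for each $e \in E$, and require connectivity $k+1$.
The unit-cost edges that leave $U$ form the trace of $U$.
This proves the statement for {\sf $k$-$(S,T)$-Connectivity}, and so also for {\sf Crossing Supermodular Edge-Cover} with $0,1$-valued $f$.

For the third problem we use a variant of the reduction of Lando and Nutov \cite{LN}.
Let $k'=(k+1)|V|+|J|+k$. We build an undirected zero-cost graph $J'$ on two disjoint cliques $P,Q$.
For each $v \in V$ take sets $P_v \subseteq P$ and $Q_v \subseteq Q$ of $k+1$ new nodes each, and join them completely.
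For each edge $j=uv$ of $J$ take new nodes $p_j \in P$ and $q_j \in Q$,
and join $p_j$ to $q_j$, $q_j$ to all of $P_u$, and $p_j$ to all of $Q_v$.
Add $k'+3$ more nodes to each clique.
The terminals are one node $s' \in P_s$ for each $s \in S$, and one node $t' \in Q_t$ for each $t \in T$.
A unit-cost edge $st$ becomes $s't'$, and we require connectivity $k'+1$.

Let $\hat{X}$ be a biset with terminals in both $X$ and $X^*$ and with $|\Gamma(\hat{X})|+d_{J'}(\hat{X}) \leq k'$.
Neither clique meets both $X$ and $X^*$, so by symmetry we may assume that $X \subseteq P$ and $X^* \subseteq Q$.
Each edge of $J'$ between $P$ and $Q$ has a non-terminal end.
Moving such an end of a covering edge to the boundary does not increase $|\Gamma(\hat{X})|+d_{J'}(\hat{X})$.
Thus we may assume that $\Gamma=\Gamma(\hat{X})$ meets all edges of $J'$ between $P$ and $Q$.
Then $\Gamma$ contains $p_j$ or $q_j$ for each $j$, and it contains $P_v$ or $Q_v$ for each $v$.
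It cannot contain both $P_v$ and $Q_v$, as $|\Gamma| \leq k'$.
Let $U=\{v:P_v \not\subseteq \Gamma\}$. Then $U \cap S$ and $T \setminus U$ are non-empty,
and $\Gamma$ contains both $p_j$ and $q_j$ for each $j$ leaving $U$. Hence
$$k' \geq |\Gamma| \geq (k+1)|V|+|J|+d_J(U) \geq k' \ .$$
So the terminals are $k'$-connected in $J'$, $d_J(U)=k$, and $\Gamma$ has no nodes besides those counted.
In particular, $s't'$ covers $\hat{X}$ exactly when $st$ leaves $U$.
Conversely, let $U$ be an $st$-cut of size $k$. Take $Q_v$ for $v \in U$ and $P_v$ for $v \notin U$.
For each $j=uv$ take $q_j$ if $u \in U$, take $p_j$ if $v \notin U$, and take $q_j$ if neither holds.
These $k'$ nodes separate the rest of $P$ from the rest of $Q$. So the two instances have the same covering constraints.

For directed graphs, bidirect the cliques, direct all other edges from $P$ to $Q$, and add all edges from $Q$ to $P$ at cost zero.
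The added edges exclude the case $X \subseteq Q$, $X^* \subseteq P$, and the rest of the argument is unchanged.
\end{proof}

In Section~\ref{s:hyper} we prove the following.

\begin{theorem} \label{t:hyper}
\begin{itemize}
\item[{\em (i)}]
For every $i \geq 1$ there is a hypergraph on at least $2^{2^i}$ elements, with a representation of size $2^{O(2^i)}$,
whose minimum hitting set is at least $2^{i-1}$ times as large as its minimum fractional hitting set.
\item[{\em (ii)}]
There are constants $\eta,L_0>0$ and a randomized algorithm with the following property.
Given a {\sf 3SAT} formula with $N$ clauses and a power of two $L \geq L_0$, it outputs an integer $M$ and
a representation of a hypergraph $\HH$; both the size and the running time are $N^{O(L \log L)}$.
If the formula is satisfiable, then $\HH$ has a hitting set of size $M$.
Otherwise, with probability at least $1/2$, every hitting set of $\HH$ is larger than $\eta LM$.
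\end{itemize}
\end{theorem}

Part~(i) and Proposition~\ref{p:graph} give instances with $\log n=\Theta(2^i)$, $k \leq n^{O(1)}$ and gap at least $2^{i-1}$.
This proves Theorem~\ref{t:lower}(i).
Part~(ii) gives instances with $\log n=O(L \log L \log N)$, on which ratio $\eta L$ suffices to decide satisfiability
with one-sided error. The three statements of Theorem~\ref{t:lower}(ii) follow from three choices of $L$.
For constant $L$ the reduction is polynomial.
For $L=\Theta(\log^{1/\epsilon} N)$ it is quasi-polynomial, and $\log n=O(L^{1+\epsilon} \log L)$, so $\log^{1-\epsilon} n=o(L)$.
For $L=\Theta(\sqrt{N})$ it takes time $2^{o(N)}$, and $\log n=O(L \log^2 L)$, so $\log n/(\log\log n)^2=O(L)$.

\section{Proof of Theorem~\ref{t:packing}} \label{s:packing}

Call a pair $i=(s,j)$ with $1 \leq j \leq w(s)$ a {\em token at $s$}.
We start with all sets $A_i$ empty and assign edges to them one at a time. Let $D$ be the set of edges of $A$ not yet assigned.
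For any biset $\hat{X}$, let $U(\hat{X})$ be the set of tokens $i$ at nodes of $X$ such that no edge of $A_i$ covers $\hat{X}$.
We maintain two invariants, both of which hold initially.
\begin{itemize}
\item[(I1)] $U(\hat{X}) \subseteq U(\hat{Y})$ whenever $\hat{X},\hat{Y} \in \FF$ and $\hat{X} \subseteq \hat{Y}$.
\item[(I2)] $d_D(\hat{X}) \geq |U(\hat{X})|$ for all $\hat{X} \in \FF$.
\end{itemize}
If $U(\hat{X})=\emptyset$ for all $\hat{X} \in \FF$, we are done.
Otherwise, fix a token $i$ that lies in one of these sets, and an inclusion-minimal $\hat{C} \in \FF$ with $i \in U(\hat{C})$.
We will move an edge from $D$ to $A_i$ and keep the invariants.

\begin{definition}
A biset $\hat{X} \in \FF$ is {\em blocking} if $d_D(\hat{X})=|U(\hat{X})|$ and $i \notin U(\hat{X})$.
\end{definition}

\begin{lemma} \label{l:blocking}
If two blocking bisets $\hat{X},\hat{Y}$ cross, then $\hat{X} \cup \hat{Y}$ is blocking.
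\end{lemma}
\begin{proof}
We have $\hat{X} \cup \hat{Y} \in \FF$, so $U(\hat{X} \cup \hat{Y}) \supseteq U(\hat{X}) \cup U(\hat{Y})$ by (I1).
By (\ref{e:sub}), $U(\hat{X} \cap \hat{Y}) \supseteq U(\hat{X}) \cap U(\hat{Y})$.
The inequality in (I2) holds for $\hat{X} \cap \hat{Y}$, since either this biset is in $\FF$ or there is no token in $X \cap Y$. Thus
\begin{eqnarray*}
|U(\hat{X})|+|U(\hat{Y})| \ = \ d_D(\hat{X})+d_D(\hat{Y}) & \geq & d_D(\hat{X} \cap \hat{Y})+d_D(\hat{X} \cup \hat{Y}) \\
& \geq & |U(\hat{X} \cap \hat{Y})|+|U(\hat{X} \cup \hat{Y})| \ \geq \ |U(\hat{X})|+|U(\hat{Y})| \ .
\end{eqnarray*}
Equality holds throughout. So $d_D(\hat{X} \cup \hat{Y})=|U(\hat{X} \cup \hat{Y})|$,
and $U(\hat{X} \cup \hat{Y})=U(\hat{X}) \cup U(\hat{Y})$ does not contain $i$.
\end{proof}

\begin{lemma} \label{l:edge}
Some edge of $D$ covers $\hat{C}$ and covers no blocking biset.
\end{lemma}
\begin{proof}
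For $t \in C^*$ let $\BB_t$ be the family of blocking bisets $\hat{X}$ with $X \cap C \neq \emptyset$ and $t \in X^*$.
Choose $t$ so that $\BB_t$ is inclusion-maximal among these families.
Let $\hat{Y}_1, \ldots, \hat{Y}_m$ be the maximal members of $\BB_t$; possibly $m=0$.
Their inner parts are pairwise disjoint, as otherwise two of them would cross, and their union would be in $\BB_t$ by Lemma~\ref{l:blocking}.
Hence the sets $U(\hat{Y}_j)$ are pairwise disjoint.

Let $\hat{Z}=\hat{C} \cup \hat{Y}_1 \cup \cdots \cup \hat{Y}_m$.
Each $\hat{Y}_j$ crosses the union of the preceding terms, since $Y_j$ meets $C$ and $t$ lies in all the co-sets.
So $\hat{Z} \in \FF$, and by (I2) and (I1),
$$d_D(\hat{Z}) \geq |U(\hat{Z})| \geq 1+\sum_{j=1}^m |U(\hat{Y}_j)|=1+\sum_{j=1}^m d_D(\hat{Y}_j) \ .$$
Therefore some edge $uv \in D$ covers $\hat{Z}$ and none of the $\hat{Y}_j$.
Its head $v$ lies in $C^*$ and in every $Y_j^*$. So its tail $u$ lies in no $Y_j$, and thus $u \in C$. Hence $uv$ covers $\hat{C}$.

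Every member of $\BB_t$ is contained in some $\hat{Y}_j$, and so has $v$ in its co-set.
Thus $\BB_t \subseteq \BB_v$, and $\BB_t=\BB_v$ by the choice of $t$.
A blocking biset covered by $uv$ would belong to $\BB_v$, hence be contained in some $\hat{Y}_j$. This contradicts $u \notin Y_j$.
\end{proof}

\begin{lemma}
Moving an edge $uv$ as in Lemma~\ref{l:edge} from $D$ to $A_i$ preserves (I1) and (I2).
\end{lemma}
\begin{proof}
Here $U$ refers to the sets before the move. Let $uv$ cover $\hat{X} \in \FF$.
If $i \in U(\hat{X})$, then both sides of (I2) drop by one. Otherwise the inequality was strict, since $\hat{X}$ is not blocking.
So (I2) is preserved.

For (I1), let $\hat{X} \subseteq \hat{Y}$ be members of $\FF$ such that $i \in U(\hat{X})$ and $uv$ covers $\hat{Y}$.
We need to show that $uv$ covers $\hat{X}$. We have $v \in Y^* \subseteq X^*$ and $v \in C^*$, and the node of $i$ lies in $X \cap C$.
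So $\hat{X},\hat{C}$ cross, $\hat{X} \cap \hat{C} \in \FF$, and $i \in U(\hat{X} \cap \hat{C})$ by (\ref{e:sub}).
The minimality of $\hat{C}$ gives $\hat{C} \subseteq \hat{X}$. Hence $u \in X$, as required.
\end{proof}

Since $D$ shrinks at each move, eventually $U(\hat{X})=\emptyset$ for all $\hat{X} \in \FF$.
This proves Theorem~\ref{t:packing}.

\section{Proof of Theorem~\ref{t:hyper}} \label{s:hyper}

We first show that two operations on hypergraphs preserve representability.
Alternating them will nearly double the integrality gap while roughly squaring the size.

Note that $|q|<\|q\|$ on every assignment. So for an integer polynomial $p$, the polynomial $q+\|q\| \cdot p$
is positive where $p>0$ and equals $q$ where $p=0$.
If $u,v$ are variables of the same side, then $u(1-v)$ is a non-negative cut polynomial that vanishes exactly when $u \leq v$.
To {\em impose} on $q$ a list of such relations $u \leq v$ means to add to it $\|q\| \sum u(1-v)$; an equality counts as two relations.
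The result is a cut polynomial that equals $q$ where all the relations hold, and is positive elsewhere.

\begin{definition}
Let $\HH$ be a hypergraph on $E$. A {\em chain of} $e \in E$ is a set $\{(e,j,r):r \in [\ell]\}$ with $j \in [W]$.
The {\em $(W,\ell)$-expansion} of $\HH$ is the hypergraph on $E \times [W] \times [\ell]$
whose members are all the sets obtained by taking some $C \in \HH$ and choosing one element from every chain of every $e \in C$.
\end{definition}

A hypergraph is {\em $\Lambda$-uniform} if all its members have size $\Lambda$. Its $(W,\ell)$-expansion is then $\Lambda W$-uniform.

\begin{lemma} \label{l:expansion}
If a $\Lambda$-uniform hypergraph has a representation with at most $\nu$ variables and norm at most $\mu$, then its $(W,\ell)$-expansion
has one with at most $2W\ell\nu$ variables and norm at most $\mu \cdot (W\ell\nu)^{O(1)}$.
\end{lemma}
\begin{proof}
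Let $q$ be the given representation. Introduce left variables $a_{e,j,r}$ and right variables $b_{e,j,r}$, and consider the cut polynomial
$$
R=\sum_{e \in E} \sum_{j=1}^W \sum_{r=1}^{\ell-1}
\left[(a_e-a_{e,j,r+1})+(b_e-b_{e,j,r})+2a_{e,j,r+1}b_{e,j,r}\right] - \Lambda W(\ell-1) \ .
$$
Let $q'$ be obtained by imposing on $R+\|R\| \cdot q$, for all $e$ and $j$, the relations
$$
a_e=a_{e,j,1} \geq a_{e,j,2} \geq \cdots \geq a_{e,j,\ell} \ , \qquad b_{e,j,1} \leq b_{e,j,2} \leq \cdots \leq b_{e,j,\ell}=b_e \ .
$$
Consider an assignment that is proper with respect to the new variables. If a relation fails, then $q'>0$.
Otherwise the assignment is proper for $q$, so $q \geq 0$; and if $q>0$, then $q'>0$.
In the remaining case $q'=R$, and $C=\{e:a_e=b_e=1\}$ is a member of the given hypergraph, so $|C|=\Lambda$.

For $e \in C$, a bracket in $R$ equals $1$ if $a_{e,j,r+1} \neq b_{e,j,r}$, and $2$ otherwise.
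For $e \notin C$ the brackets are non-negative. Hence $R \geq 0$.
If $R=0$, then $b_{e,j,r}=1-a_{e,j,r+1}$ for all $e \in C$, $j \in [W]$ and $r<\ell$.
So the trace contains exactly one element of each chain of each $e \in C$, namely the last one with $a_{e,j,r}=1$.
By the relations, it contains no element of any other chain. Thus it is a member of the expansion.

Conversely, take a proper zero of $q$ with trace $C$, and a position $r_{e,j}$ in each chain of each $e \in C$.
For $e \in C$, let $a_{e,j,r}=1$ exactly when $r \leq r_{e,j}$, and $b_{e,j,r}=1$ exactly when $r \geq r_{e,j}$.
For $e \notin C$, let $a_{e,j,r}=a_e$ and $b_{e,j,r}=b_e$. This is a proper zero of $q'$ with the chosen trace.
The bounds follow from the construction and from $2|E| \leq \nu$.
\end{proof}

The {\em lines} of $E \times E$ are its {\em rows} $E \times \{y\}$ and its {\em columns} $\{x\} \times E$.

\begin{lemma} \label{l:product}
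Suppose that on each line of $E \times E$ we are given a hypergraph, by a representation with at most $\nu$ variables and norm at most $\mu$.
Then the union of these hypergraphs has a representation with at most $4\nu^2$ variables and norm at most $\mu \cdot \nu^{O(1)}$,
and it can be computed in polynomial time.
\end{lemma}
\begin{proof}
Introduce right variables $\beta=(\beta_x:x \in E)$, shared by all rows, and left variables $\alpha=(\alpha_y:y \in E)$, shared by all columns.
Take the given representations on disjoint sets of variables.
On the representation of row $y$, impose that the $b$-variable of the element $(x,y)$ equals $\beta_x$, for every $x$.
Then substitute for each right variable, other than the $\beta_x$, one minus a new left variable.
This gives a cut polynomial $p_y(z_y,\beta)$, where $z_y$ is a vector of left variables that includes the variables $a_{(x,y)}$, $x \in E$.
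It represents the hypergraph of row $y$ with $\beta$ in the role of the $b$-variables, and it has no product of two entries of $\beta$.
Symmetrically, column $x$ is represented by $p'_x(z'_x,\alpha)$,
where $z'_x$ is a vector of right variables that includes the variables $b_{(x,y)}$, $y \in E$, and $\alpha$ is in the role of the $a$-variables.

Add left variables $g_y$ ($y \in E$) and $\alpha_*$, and right variables $g'_x$ ($x \in E$) and $\beta_*$.
Let $K$ be the largest norm of the polynomials $p_y,p'_x$, and put
\begin{eqnarray*}
R & = & \sum_y \left[p_y(z_y,\beta)-(1-g_y)\,p_y({\bf 0},\beta)-\alpha_y\, p_y({\bf 1},{\bf 0})\right]
        +K\Big(\sum_y g_y-1\Big)\sum_x \beta_x \ , \\
B & = & \sum_y g_y(1-\alpha_y)+\alpha_*-1 \ .
\end{eqnarray*}
Define $R',B'$ in the same way, with $p'_x,z'_x,g'_x$ in place of $p_y,z_y,g_y$, and with the letters $\alpha$ and $\beta$ exchanged.
Let $B''=1-\alpha_*-\beta_*+2\alpha_*\beta_*$, which is $1$ if $\alpha_*=\beta_*$ and $0$ otherwise.
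All five are cut polynomials. Indeed, $p_y({\bf 0},\beta)$ is affine in $\beta$,
and the last term of $R$ makes the coefficient of each $g_y\beta_x$ non-negative.
Let $q$ be obtained by imposing on
$$R+R'+\|R+R'\| \cdot (B+B'+B'')$$
the relations $\alpha_y \leq \alpha_*$ and $\alpha_y \leq v \leq g_y$ for every entry $v$ of $z_y$,
and $\beta_x \leq \beta_*$ and $\beta_x \leq v \leq g'_x$ for every entry $v$ of $z'_x$.

Consider a proper assignment that satisfies the relations; on the other proper assignments $q>0$.
Some $a_{(x,y)}$ is $1$, so $g_y=1$, and either $\alpha_y=0$ or $\alpha_*=1$. Hence $B \geq 0$, and similarly $B' \geq 0$.
Thus $q>0$ unless $B=B'=B''=0$. Assume these equalities, so that $q=R+R'$.
By symmetry we may assume that $\alpha_*=0$ and $\beta_*=1$.

Since $\alpha_*=0$ we have $\alpha={\bf 0}$, and $B=0$ says that $g_y=1$ for exactly one $y$.
For every $y' \neq y$ we have $z_{y'}={\bf 0}$, and the bracket of $y'$ in $R$ vanishes. Hence $R=p_y(z_y,\beta)$.
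Since $\beta_*=1$, $B'=0$ says that $g'_x \leq \beta_x$ for all $x$. So $g'_x$ and all entries of $z'_x$ equal $\beta_x$.
The bracket of $x$ in $R'$ is then $p'_x({\bf 0},{\bf 0})-p'_x({\bf 0},{\bf 0})$ if $\beta_x=0$,
and $p'_x({\bf 1},{\bf 0})-p'_x({\bf 1},{\bf 0})$ if $\beta_x=1$. The last term of $R'$ vanishes too, so $R'=0$.

We conclude that $q=p_y(z_y,\beta)$. As $b_{(x,y')}=\beta_x$ for all $x,y'$, and the $a$-variables outside row $y$ are zero,
$(z_y,\beta)$ is a proper assignment for $p_y$ with the same trace.
So $q \geq 0$, and if $q=0$ then the trace is a member of the hypergraph of row $y$.
Conversely, any proper zero of $p_y$ extends, by the values just described, to a proper zero of $q$ with the same trace.
The same holds for columns.

There are $2|E| \leq \nu$ lines with at most $\nu$ private variables each, and $4|E|+2$ further variables.
Each of the constantly many stages of the construction multiplies the largest norm by $\nu^{O(1)}$. The bounds follow.
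\end{proof}

For a $\Lambda$-uniform hypergraph $\HH$ on $E$ whose minimum hitting set has size $h$, let ${\rm gap}(\HH)=h\Lambda/|E|$.
The constant vector $1/\Lambda$ is a fractional hitting set, so ${\rm gap}(\HH)$ is a lower bound on the integrality gap.
We will use that for $0<\rho \leq 1$, a set of $m$ elements has at most $(e/\rho)^{\rho m}$ subsets of size at most $\rho m$.
Indeed, their number times $\rho^{\rho m}$ is at most $(1+\rho)^m$.

\begin{lemma} \label{l:double}
Let $\HH$ be $\Lambda$-uniform, let $\ell \geq 8$ and $W=2^\ell$, and let $\HH'$ be the $(W,\ell)$-expansion of $\HH$, with groundset $E'$.
One can place an isomorphic copy of $\HH'$ on each line of $E' \times E'$ so that their union $\HH''$ satisfies
${\rm gap}(\HH'') \geq 2(1-4/\ell) \cdot {\rm gap}(\HH)$.
\end{lemma}
\begin{proof}
Let $E$ and $h$ be as above, and set
$$
m=|E'|=|E|W\ell, \qquad \epsilon=\frac{4}{\ell}, \qquad \theta=\frac{h}{|E|W}, \qquad \rho=2(1-\epsilon)\theta, \qquad \lambda=\ln\frac{1}{\rho} \ .
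$$
Then $h\ell=\theta m$ and $\rho \leq 2\theta \leq 2/W$. So $\lambda \geq (\ell-1)\ln 2 \geq \ell/2$, and $\ln(e/\theta) \leq \lambda+2 \leq 2\lambda$.
Place the copies by independent uniformly random bijections, and fix $Z \subseteq E' \times E'$ with $|Z| \leq \rho m^2$.

A hitting set of $\HH'$ contains at least $h$ whole chains. Otherwise there is $C \in \HH$ such that no chain of any $e \in C$ is contained in it,
and choosing a missed element in each of these chains gives a member of $\HH'$ that is not hit.
Let $\rho_1, \ldots, \rho_{2m}$ be the fractions of the lines that $Z$ occupies; their average is at most $\rho$.
There are at most $(e/\theta)^h$ ways to choose $h$ of the $|E|W$ chains.
The bijection of line $j$ maps $h$ given chains into $Z$ with probability at most $\rho_j^{h\ell}$.
By independence and the inequality of arithmetic and geometric means, $Z$ is a hitting set of $\HH''$ with probability at most
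$$
\prod_{j=1}^{2m} (e/\theta)^h \rho_j^{h\ell} \leq \left((e/\theta)^{1/\ell}\rho\right)^{2\theta m^2}
\leq \exp\left(-2\theta m^2 (1-\epsilon/2)\lambda\right) .
$$
The number of sets $Z$ is at most $\exp\left(2\theta m^2(1-\epsilon)(\lambda+1)\right)$.
Since $\epsilon\lambda/2 \geq 1$, we have $(1-\epsilon)(\lambda+1)<(1-\epsilon/2)\lambda$.
So with positive probability no such $Z$ is a hitting set.
As $\HH''$ is $\Lambda W$-uniform, in that case ${\rm gap}(\HH'') \geq \rho\Lambda W=2(1-\epsilon) \cdot {\rm gap}(\HH)$.
\end{proof}

We now prove part~(i) of Theorem~\ref{t:hyper}.
Let $\HH_0=\{\{e\}\}$ on a single element $e$. It has gap $1$, and it is represented by the zero polynomial in $a_e,b_e$.
Obtain $\HH_i$ from $\HH_{i-1}$ by Lemma~\ref{l:double} with $\ell=4(i+1)^2$.
Each $\HH_i$ with $i \geq 1$ is uniform and has at least $2^{2^i}$ elements, and
$$
{\rm gap}(\HH_i) \geq 2^i \prod_{j=2}^{i+1} \left(1-\frac{1}{j^2}\right) \geq 2^{i-1} \ .
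$$
By Lemmas \ref{l:expansion} and \ref{l:product}, $\HH_i$ has a representation with at most $\nu_i$ variables and norm at most $\mu_i$, where
$\log \nu_i = 2\log \nu_{i-1}+O(i^2)$ and $\log \mu_i = \log \mu_{i-1}+O(\log \nu_i)$.
Since $\sum_i i^2/2^i$ converges, $\log \nu_i=O(2^i)$, and hence $\log \mu_i=O(2^i)$. Part~(i) follows.

\vspace{0.2cm}

For part~(ii) we apply Lemma~\ref{l:product} to hypergraphs that test for a path.

\begin{lemma} \label{l:path}
Let $D$ be a simple directed graph on $E \cup \{s,t\}$ that has an $st$-path, no edge $st$, no edge entering $s$, and no edge leaving $t$.
Then a cut polynomial of size $O(|E|^2)$ represents a hypergraph on $E$
whose hitting sets are exactly the sets that contain all internal nodes of some $st$-path.
\end{lemma}
\begin{proof}
Let $q=\sum_{uv \in D}(1-b_u)(1-a_v)$, where $b_s=a_t=0$. This is a non-negative cut polynomial.
The edges at $s$ and $t$ force all its zeros to be proper.
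Suppose that $Z$ contains the internal nodes $v_1, \ldots, v_r$ of an $st$-path and misses the trace of a zero of $q$.
Then we get successively $a_{v_1}=1$, $b_{v_1}=0$, $a_{v_2}=1, \ldots, b_{v_r}=0$, and the term of $v_rt$ is $1$, a contradiction.
Suppose now that $Z$ contains the internal nodes of no $st$-path.
Let $Y \subseteq Z$ be the set of nodes reachable from $s$ within $Z$.
Set $b_v=0$ exactly when $v \in Y$, and $a_v=1$ exactly when $v$ is the head of an edge with tail in $Y \cup \{s\}$.
Then $q=0$, and the trace misses $Z$.
\end{proof}

An instance of {\sf Label-Cover} is a bipartite graph, an alphabet $\Sigma$, and a non-empty relation on $\Sigma$ for each edge.
A labeling of the nodes satisfies an edge if the labels of its ends are in its relation.
The following is the standard consequence of the PCP Theorem and Raz's Parallel Repetition Theorem \cite{Raz},
applied to the biregular instances of Feige \cite{Fe}; taking copies of nodes makes the graph regular.

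\begin{fact} \label{f:LC}
There is a constant $0<\gamma \leq 1$ such that for every $r \geq 1$, a {\sf 3SAT} formula with $N$ clauses can be transformed in time $N^{O(r)}$
into a {\sf Label-Cover} instance on a regular graph with $|\Sigma|=8^r$, with the following property.
If the formula is satisfiable, then some labeling satisfies all edges.
Otherwise, every labeling satisfies at most a fraction $|\Sigma|^{-\gamma}$ of the edges.
\end{fact}

Let $\eta=\gamma/200$, $L_0=3/\eta$ and $\kappa=\eta L \geq 3$.
Apply Fact~\ref{f:LC} with the least $r$ for which $Q=8^r$ satisfies $Q^{\gamma/6} \geq 10L$; thus $r=O(\log L)$.
Let the graph have $m$ nodes, and let $E$ be the set of the $mQ$ pairs (node, label), identified with the cyclic group of order $mQ$.
The groundset of our hypergraph is $E^L$. The {\em type} of a point of $E^L$ is the sum of its coordinates.
Every axis-parallel line contains one point of each type, so we identify each such line with $E$.
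There are $L|E|^{L-1}$ lines. Let $M=m|E|^{L-1}$.

For every line, independently, choose a matching $u_1v_1, \ldots, u_dv_d$ of $d=\lceil m/8 \rceil$ edges of the {\sf Label-Cover} graph.
Each edge is chosen uniformly among the edges disjoint from the earlier ones.
By regularity, at least half of all edges are available at each choice.
Form a layered directed graph with layers
$$\{s\}, \ \ \{u_1\} \times \Sigma, \ \ \{v_1\} \times \Sigma, \ \ \ldots, \ \ \{u_d\} \times \Sigma, \ \ \{v_d\} \times \Sigma, \ \ \{t\} \ .$$
Join the layer of $u_j$ to that of $v_j$ according to the relation of $u_jv_j$, and join all other consecutive layers completely.
The remaining points of the line are isolated. Place on the line the hypergraph of Lemma~\ref{l:path}, and let $\HH$ be the union over all lines.
Say that a subset of a line {\em satisfies} an edge $uv$ if it contains a label of $u$ and a label of $v$ that are in the relation of $uv$.
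Then $Z \subseteq E^L$ is a hitting set of $\HH$ if, and only if, on every line it satisfies all $d$ edges chosen for that line.

Every axis-parallel line of $E^{2j}=E^j \times E^j$ lies in a row or in a column of this product.
So $\log_2 L$ rounds of Lemma~\ref{l:product} produce a representation of $\HH$.
After round $i$ the number of variables and the norm are $|E|^{O(2^i)}$.
The final size and the running time are therefore $|E|^{O(L)}=N^{O(L \log L)}$.

If the formula is satisfiable, take a labeling that satisfies all edges.
The $M$ points whose types agree with this labeling form a hitting set. It remains to treat the other case.

\begin{lemma}
If the formula is not satisfiable, then with probability at least $1/2$, $\HH$ has no hitting set of size at most $\kappa M$.
\end{lemma}
\begin{proof}
Fix $Z \subseteq E^L$ with $|Z| \leq \kappa M$. On average a line has at most $\kappa m$ points of $Z$,
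so at least half of the lines have at most $2\kappa m$. Consider such a line, and let $h=Q^{\gamma/3}$.
At most $2\kappa m/h$ nodes have more than $h$ labels in $Z$ on this line.
By regularity, they touch at most a fraction $4\kappa/h$ of the edges.
Give each of the other nodes a uniformly random one of its labels in $Z$, if it has any.
This labeling satisfies, with probability at least $1/h^2$, each edge between such nodes that $Z$ satisfies.
So these edges form a fraction at most $h^2Q^{-\gamma}=1/h$.
In total, $Z$ satisfies on this line at most a fraction $5\kappa/h$ of the edges.

Hence each of the $d$ chosen edges is satisfied, conditioned on the earlier choices, with probability at most $10\kappa/h \leq Q^{-\gamma/6}$.
The lines are independent, so $Z$ is a hitting set with probability at most
$$
\left(Q^{-\gamma/6}\right)^{(m/8) \cdot L|E|^{L-1}/2}=Q^{-\gamma LM/96} \leq Q^{-2\kappa M} \ .
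$$
Since $|E|^L=QM$ and $3 \leq \kappa \leq Q$, the number of sets $Z$ is at most $(eQ/\kappa)^{\kappa M} \leq Q^{\kappa M}$.
So one of them is a hitting set with probability at most $Q^{-\kappa M} \leq 1/2$.
\end{proof}

This proves part~(ii), and with it Theorem~\ref{t:hyper}.

\end{document}
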